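# Courcelle's theorem by renaming vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that linear optimization problems definable in monadic second-order logic (MSO) can be solved in linear time on relational structures of bounded treewidth. The algorithm uses two operations on nested sets of tuples: taking unions, and renaming a vertex to its colour. It is correct because renaming distributes over union.

## 1. Introduction

Let $\mathcal A$ be a finite relational structure with universe $A$. A *tree decomposition* of $\mathcal A$ is a rooted tree $T$ with a *bag* $\beta(t)\subseteq A$ at each node $t$, such that:

- the entries of each tuple of each relation lie in a common bag;
- for each $a\in A$, the nodes whose bags contain $a$ form a nonempty connected subtree.

Its *width* is at most $w$ if every bag has at most $w+1$ elements. We use the usual RAM with words of logarithmic length, and the elements of $A$ are numbered consecutively.

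We prove the main theorem of Kneis, Langer and Rossmanith [12, Theorem 2].

**Theorem.** *Fix a finite relational vocabulary $\sigma$, an MSO formula $\varphi(X_1,\dots,X_l)$ over $\sigma$ with free set variables $X_1,\dots,X_l$, and integers $w,\alpha_1,\dots,\alpha_l$. Given a $\sigma$-structure $\mathcal A$ and a tree decomposition $(T,\beta)$ of width at most $w$, one can compute*

$$
\mathrm{OPT}=\min\Big\{\sum_{k=1}^l\alpha_k|U_k| \;:\; U_1,\dots,U_l\subseteq A,\ \ \mathcal A\models\varphi(U_1,\dots,U_l)\Big\}
$$

*in time $O(|T|)$. Here $\min\emptyset=\infty$.*

### Previous proofs

The decision version is due to Courcelle [8]. The optimization version is due to Arnborg, Lagergren and Seese [2]; see also Borie, Parker and Tovey [5] and Courcelle and Mosbah [9]. The hidden constant is non-elementary in $\varphi$ unless $\mathrm P=\mathrm{NP}$ [11]. Lokshtanov, Panolan, Saurabh, Xue and Zehavi [14] recently gave bounds on it that are nearly tight under the Exponential Time Hypothesis.

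The known proofs follow four main routes.

1. **Automata** [1, 2]. Encode the decomposition as a tree over a finite alphabet, construct a tree automaton for the formula, and optimize over its runs.
2. **Types** [8, 9, 13, 15]. Prove a Feferman–Vaught composition lemma for structures glued along a boundary, and run a dynamic program over their logical types.
3. **Games** [12]. Compute reduced model checking games on partially interpreted structures. This proof takes eighteen lemmas.
4. **Propositional encodings** [3]. Translate the problem into propositional logic, with auxiliary variables that keep the treewidth bounded.

We regard the proof by types as the simplest of these.

### What is new

The contribution is the proof, which rests on one device. An assignment to the set variables is a colouring of $A$. *We leave each element uncoloured until it is eliminated, and we eliminate it by renaming it to its colour.*

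Two parts of the computation therefore never make choices about the same element. No assignments have to be matched on a boundary, and no cost can be counted twice. When all elements have been renamed, what remains of the structure is its quotient by the colouring, and this quotient decides the atomic formulas.

| Task | Proof by types | This proof |
|---|---|---|
| Prepare the input | Normalize the decomposition and name the boundary elements | Sort the elements by depth |
| Combine two parts | Composition lemma for gluing assignments that agree on the boundary | Union, with no side condition |
| Forget an element | Transformation of types under a change of boundary | Renaming |
| Prove optimality | An invariant relating each table to a substructure, checked for each kind of node | Rearrange one product |

The role of the composition lemma is taken by the Lemma in Section 2.2, whose inductive step is two displayed lines. We never need to say what an intermediate table means. The only fact from logic that we assume is prenex normal form.

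The other ingredients are known. Removing individual variables is standard. Nested sets as records of quantifier choices go back to Fraïssé and Hintikka, and for MSO to Shelah [16]. Chen [7] and Charwat and Woltran [6] use them for quantified Boolean formulas of bounded treewidth. The split and join operations of [6] are the closest relatives of ours, but applying them to MSO requires a width-preserving encoding, as in [3]. Renaming makes that encoding unnecessary. The order of computation is bucket elimination [4, 10], and the three laws we verify are of the kind isolated by Shenoy and Shafer [17]. We use no result from these works.

## 2. The proof

We may assume $A\neq\emptyset$, since otherwise $\varphi$ can be evaluated directly.

### 2.1 Atomic formulas see only a quotient

Add the relation $\mathrm{Eq}=\{(a,a):a\in A\}$ to $\mathcal A$. The tree decomposition remains valid. For each relation $R$, including $\mathrm{Eq}$, and set variables $Y_1,\dots,Y_k$, introduce the atom

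$$
R(Y_1,\dots,Y_k),\qquad\text{meaning}\qquad R\cap(Y_1\times\dots\times Y_k)\ne\emptyset .
$$

Thus $\mathrm{Eq}(Y,Z)$ says that $Y$ meets $Z$. A set $Y$ is a singleton exactly when it satisfies

$$
\mathrm{sing}(Y):=\mathrm{Eq}(Y,Y)\wedge\forall Z\,\forall Z'\,\big(\mathrm{Eq}(Y,Z)\wedge \mathrm{Eq}(Y,Z')\to \mathrm{Eq}(Z,Z')\big).
$$

Replace each individual variable $y$ of $\varphi$ by a new set variable $Y$, and restrict its quantifier to $\mathrm{sing}(Y)$. The atom $R(y_1,\dots,y_k)$ becomes $R(Y_1,\dots,Y_k)$, and the atoms $y=z$ and $y\in Z$ become $\mathrm{Eq}(Y,Z)$. Passing to prenex form, we may assume

$$
\varphi=Q_{l+1}X_{l+1}\cdots Q_mX_m\ \theta ,
$$

where each $Q_i$ is $\exists$ or $\forall$, and $\theta$ is a Boolean combination of the new atoms.

A map $f\colon A\to\{0,1\}^i$ *encodes* the sets $X_j=\{a: f(a)_j=1\}$ for $j\le i$. A *colour* is a word in $\{0,1\}^m$. Colours are regarded as distinct from the *elements*, by which we always mean the members of $A$.

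A *fact* is an expression $R(z_1,\dots,z_k)$ in which each $z_j$ is an element or a colour. Let $D$ be the set of facts $R(a_1,\dots,a_k)$ that are true in $\mathcal A$. For a set $S$ of facts, a set $B\subseteq A$ and a map $f\colon B\to\{0,1\}^m$, let $S[f]$ be the set obtained by *renaming* every $a\in B$ to $f(a)$.

Under the assignment encoded by $f\colon A\to\{0,1\}^m$, the atom $R(X_{i_1},\dots,X_{i_k})$ holds if and only if $D[f]$ contains a fact $R(u_1,\dots,u_k)$ in which bit $i_j$ of $u_j$ is $1$ for every $j$. This test evaluates the atoms on any set of facts that uses only colours. Call such a set *accepted* if $\theta$ comes out true.

### 2.2 Nests

A *nest of level $m$* is a set of facts. For $l\le i<m$, a *nest of level $i$* is a set of nests of level $i+1$. A nest *mentions* an element if that element occurs in a fact somewhere inside it.

We extend union and renaming to nests. Let $S,S'$ have level $i$, and let $f\colon B\to\{0,1\}^i$ with $B\subseteq A$. If $i=m$, put $S\cdot S'=S\cup S'$; the nest $S[f]$ is already defined. If $i<m$, put

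$$
S\cdot S'=\{\,s\cdot s' : s\in S,\ s'\in S'\,\},\qquad
S[f]=\{\,s[fg] : s\in S,\ g\colon B\to\{0,1\}\,\},
$$

where $fg$ maps $a$ to the word $f(a)$ followed by the bit $g(a)$.

For a set $S$ of facts, let $\langle S\rangle_i$ be the nest of level $i$ obtained by enclosing $S$ in $m-i$ pairs of braces. For $i<m$ and $f\colon A\to\{0,1\}^i$, the definition gives

$$
\langle D\rangle_i[f]=\{\,\langle D\rangle_{i+1}[fg] : g\colon A\to\{0,1\}\,\}.
$$

Here $g$ ranges over all values of $X_{i+1}$. For a nest of level $i<m$ that mentions no element, say that it is *accepted* if some member is accepted (when $Q_{i+1}=\exists$), or if every member is accepted (when $Q_{i+1}=\forall$). Applying the last display once for each quantifier gives, for every $f\colon A\to\{0,1\}^l$,

$$
\langle D\rangle_l[f]\text{ is accepted}\iff\text{the sets encoded by $f$ satisfy }\varphi. \tag{1}
$$

**Lemma.** *Let $S,S'$ be nests of level $i$. Let $f\colon B\to\{0,1\}^i$ and $f'\colon B'\to\{0,1\}^i$, where $B,B'\subseteq A$ are disjoint. Then:*

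*(a) the product of nests of level $i$ is commutative and associative;*

*(b) $S[f][f']=S[f\cup f']$;*

*(c) $(S\cdot S')[f]=S[f]\cdot S'$ if $S'$ mentions no element of $B$.*

*Proof.* Use downward induction on $i$. At level $m$, (a) is a property of union, and (b) says that renaming can be done in two stages. Part (c) holds because renaming distributes over union and leaves $S'$ unchanged.

At level $i<m$, (a) is inherited from the members. For (b) and (c), the induction hypothesis gives

$$
S[f][f']=\{s[fg][f'g']\}=\{s[(f\cup f')(g\cup g')]\}=S[f\cup f'],
$$

$$
(S\cdot S')[f]=\{(s\cdot s')[fg]\}=\{s[fg]\cdot s'\}=S[f]\cdot S'.
$$

Here $s\in S$, $s'\in S'$, $g\colon B\to\{0,1\}$ and $g'\colon B'\to\{0,1\}$ range independently, so $g\cup g'$ ranges over all maps $B\cup B'\to\{0,1\}$. ∎

### 2.3 The algorithm

For $f\colon B\to\{0,1\}^l$, put $\mathrm{cost}(f)=\sum_{a\in B}\sum_{k\le l}\alpha_k f(a)_k$. A *table* is a finite set of pairs $(S,c)$, where $S$ is a nest of level $l$ and $c$ is an integer. A table mentions the elements that its nests mention. Define

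$$
F\cdot F'=\{\,(S\cdot S',\,c+c') : (S,c)\in F,\ (S',c')\in F'\,\},
$$

$$
E_B(F)=\{\,(S[f],\,c+\mathrm{cost}(f)) : (S,c)\in F,\ f\colon B\to\{0,1\}^l\,\},
$$

and write $E_a$ for $E_{\{a\}}$. Costs add over disjoint domains, so the Lemma gives three laws for tables:

- **(A)** the product is commutative and associative;
- **(B)** $E_{B'}(E_B(F))=E_{B\cup B'}(F)$ for disjoint $B$ and $B'$;
- **(C)** $E_a(F\cdot F')=E_a(F)\cdot F'$ if $F'$ does not mention $a$.

Let $F_0=\{(\langle D\rangle_l,0)\}$. By (1),

$$
\mathrm{OPT}=\min\{\,c : (S,c)\in E_A(F_0),\ S\text{ is accepted}\,\}. \tag{2}
$$

For $a\in A$, let $t_a$ be the root of the subtree of nodes whose bags contain $a$.

> **Algorithm.**
>
> 1. Start with a list containing the table $\{(\langle\{d\}\rangle_l,0)\}$ for each fact $d\in D$.
> 2. Process the elements $a\in A$ in order of nonincreasing depth of $t_a$. For each $a$, remove from the list all tables that mention $a$, form their product $F$, and insert $E_a(F)$.
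> 3. Multiply the remaining tables. Output the least cost of an accepted nest in the result, or $\infty$ if there is none.

The product in step 2 has at least one factor, namely the table of $\mathrm{Eq}(a,a)$.

**Correctness.** Consider the product $P$ of all tables in the list. Initially $P=F_0$. By (A) and (C), processing $a$ changes $P$ into $E_a(P)$. By (B), the final product is $E_A(F_0)$. By (2), the output is $\mathrm{OPT}$.

### 2.4 Running time

After each operation, *trim* the resulting table by keeping only the least cost of each nest. The nests in $F\cdot F'$ and $E_a(F)$, and their least costs, depend only on the nests and least costs in $F$ and $F'$. Hence trimming does not change the output.

**Claim.** *The elements mentioned by any table formed during the algorithm lie in a single bag.*

*Proof.* This holds for the initial tables by the definition of a tree decomposition. Neither operation introduces new elements, so once an element has been processed, no table in the list mentions it again.

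Suppose that $a$ is being processed and that a table in the list mentions both $a$ and $b$. By induction, $a$ and $b$ lie in a common bag $\beta(t)$. So $t_a$ and $t_b$ both lie on the path from $t$ to the root. Since $b$ was not processed earlier, $t_b$ is no deeper than $t_a$. Thus $t_a$ lies on the path from $t$ to $t_b$, and connectivity gives $b\in\beta(t_a)$.

It follows that all tables formed while processing $a$ mention only elements of $\beta(t_a)$. The tables in step 3 mention no elements. ∎

Let $r$ be the largest arity, counting $\mathrm{Eq}$. The elements of one bag, together with the colours, form at most

$$
M=(|\sigma|+1)(w+1+2^m)^r
$$

facts. They therefore form at most $\exp^{m-l+1}(M)$ nests of level $l$, each of bounded size, where $\exp^0(x)=x$ and $\exp^{j+1}(x)=2^{\exp^j(x)}$. By the Claim, every trimmed table has constant size. Each element is charged only once, so all costs have absolute value $O(|A|)$. Each product, application of $E_a$, trimming and acceptance test can thus be done in constant time by brute force.

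Each product shortens the list by one. So there are $|D|-1$ products and $|A|$ applications of an $E_a$, and $|A|\le|D|\le M|T|$.

To find the processing order, traverse $T$ breadth first, record each element when it is first seen, and reverse the result. Store each table under the earliest element in this order that it mentions, or set it aside for step 3 if it mentions none. When $a$ is processed, the tables that mention $a$ are exactly those stored under $a$.

The total time is $O(|T|)$, which proves the Theorem. ∎

## 3. Remarks

Nothing in this section is needed for the Theorem.

**An example.** Let $l=0$ and $m=1$. Consider a star with facts $R(a_1,b),\dots,R(a_n,b)$, and ignore the $\mathrm{Eq}$ facts. Eliminating $a_j$ turns the nest $\{\{R(a_j,b)\}\}$ into $\{\{R(0,b)\},\{R(1,b)\}\}$. For every $n\ge2$, the product of these $n$ nests is

$$
\big\{\{R(0,b)\},\ \{R(1,b)\},\ \{R(0,b),R(1,b)\}\big\}.
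$$

The $2^n$ colourings of the leaves have collapsed to three cases, and the centre $b$ is still uncoloured.

**Uniformity and weights.** The construction is effective in $\sigma$, $\varphi$ and $w$, and uses no precomputed transition tables. The coefficients $\alpha_k$ may be replaced by input weights $\alpha_k(a)$, since correctness uses only that costs add over disjoint domains. The algorithm then performs $O(|T|)$ arithmetic operations.

**The height of the tower.** For fixed $\varphi$ of quantifier rank $q$, the analysis in [12] bounds the number of table entries by $\exp^{q+1}(\mathrm{poly}(w))$. Our normal form may use more than $q$ quantifiers. Two changes recover the same bound.

First, at level $m$ use multisets of facts with multiplicities capped at $2$. Product adds multiplicities, and renaming adds the multiplicities of facts that become equal. Capped addition is commutative and associative, so the base case of the Lemma still holds. The multiplicity of $\mathrm{Eq}(u,u)$ in $D[f]$ is now $\min(2,|f^{-1}(u)|)$. Hence $D[f]$ determines $\mathrm{sing}(X_i)$, which can be treated as an atom.

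Second, do not pass to prenex form. Put $m=l+q$, and let each quantifier nested inside exactly $j$ others bind $X_{l+j+1}$. Evaluate a subformula lying inside $j$ quantifiers on a nest of level $l+j$ as follows:

- connectives have their usual meaning;
- a quantifier ranges over the members of the nest;
- an atom is tested on any level-$m$ nest inside it.

For the nest $\langle D\rangle_{l+j}[f]$ this last choice does not matter, because the atom involves only the first $l+j$ bits, and these are fixed by $f$. So (1) holds by induction on subformulas. The rest of the proof is unchanged, and a trimmed table has at most $\exp^{q}(3^M)\le\exp^{q+1}(2M)$ entries. We make no claim about practical performance, or about the sharper constants of [14].

## References

1. K. Abrahamson and M. Fellows. Finite automata, bounded treewidth and well-quasiordering. In *Graph Structure Theory*, Contemporary Mathematics 147, AMS, 1993.
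2. S. Arnborg, J. Lagergren and D. Seese. Easy problems for tree-decomposable graphs. *Journal of Algorithms* 12 (1991), 308–340.
3. M. Bannach and M. Hecher. Structure-guided automated reasoning. arXiv:2312.14620.
4. U. Bertelè and F. Brioschi. *Nonserial Dynamic Programming*. Academic Press, 1972.
5. R. Borie, R. G. Parker and C. Tovey. Automatic generation of linear-time algorithms from predicate calculus descriptions of problems on recursively constructed graph families. *Algorithmica* 7 (1992), 555–581.
6. G. Charwat and S. Woltran. Expansion-based QBF solving on tree decompositions. *Fundamenta Informaticae* 167 (2019), 59–92.
7. H. Chen. Quantified constraint satisfaction and bounded treewidth. *Proceedings of ECAI 2004*, 161–165.
8. B. Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. *Information and Computation* 85 (1990), 12–75.
9. B. Courcelle and M. Mosbah. Monadic second-order evaluations on tree-decomposable graphs. *Theoretical Computer Science* 109 (1993), 49–82.
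10. R. Dechter. Bucket elimination: a unifying framework for reasoning. *Artificial Intelligence* 113 (1999), 41–85.
11. M. Frick and M. Grohe. The complexity of first-order and monadic second-order logic revisited. *Annals of Pure and Applied Logic* 130 (2004), 3–31.
12. J. Kneis, A. Langer and P. Rossmanith. Courcelle's theorem – a game-theoretic approach. *Discrete Optimization* 8 (2011), 568–594. arXiv:1104.3905.
13. S. Kreutzer. Algorithmic meta-theorems. In *Finite and Algorithmic Model Theory*, Cambridge University Press, 2011, 177–270. arXiv:0902.3616.
14. D. Lokshtanov, F. Panolan, S. Saurabh, J. Xue and M. Zehavi. Fine-grained bounds for Courcelle's theorem. arXiv:2607.02033, 2026.
15. J. A. Makowsky. Algorithmic uses of the Feferman–Vaught theorem. *Annals of Pure and Applied Logic* 126 (2004), 159–213.
16. S. Shelah. The monadic theory of order. *Annals of Mathematics* 102 (1975), 379–419.
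17. P. Shenoy and G. Shafer. Axioms for probability and belief-function propagation. In *Uncertainty in Artificial Intelligence 4*, North-Holland, 1990, 169–198.
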